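\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Mg}{\mathcal{M}_g(H,\nu,\alpha)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A Short Proof of $G$-compactness for Evolutionary Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract}
We give a short proof of the theorem of Burazin, Erceg and Waurick that evolutionary equations with an arbitrary skew-selfadjoint spatial operator are $G$-compact. A bounded skew-selfadjoint perturbation makes the spatial operator invertible. The solution operator is then an affine function of a linear fractional transform of the material law. Undoing this transform after taking a weak limit gives the limit law by a formula that contains only bounded operators, so its holomorphy is automatic. No compactness theorem for Friedrichs systems is used. We also observe that a classical transport equation yields a bounded sequence of material laws with an unbounded $G$-limit.
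\end{abstract}

\noindent\textbf{MSC2020} Primary 35B27; Secondary 47A56, 47B44

\tableofcontents

\section{Introduction}

Picard \cite{Pic09} showed that many linear problems of mathematical physics can be written as evolutionary equations
\[
(\partial_t M(\partial_t)+A)u=f.
\]
Here $A$ is a skew-selfadjoint operator on a separable complex Hilbert space $H$. The medium is described by a \textbf{generalised material law}, that is, a holomorphic function $M\colon\Omega\to L(H)$ on a half plane $\Omega\coloneqq\{z\in\CC;\ \Re z>\nu\}$. The equation is well-posed if, for some $\alpha>0$,
\begin{equation}\label{eq:WP}
\Re\langle\phi,zM(z)\phi\rangle\geq\alpha\|\phi\|^2\qquad(z\in\Omega,\ \phi\in H).
\end{equation}
We write $\Mg$ for the set of generalised material laws with this property. A sequence $(M_n)_n$ in $\Mg$ \textbf{$G$-converges} to $M\in\Mg$ (with respect to $A$) if, for every $\rho>\nu$,
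\[
\overline{\partial_tM_n(\partial_t)+A}^{\,-1}\to\overline{\partial_tM(\partial_t)+A}^{\,-1}
\]
in the weak operator topology on the weighted space $L_{2,\rho}(\R;H)$. It is \textbf{locally bounded} if $\sup_n\|M_n(\cdot)\|$ is bounded on compact subsets of $\Omega$.

In homogenisation one wants to extract $G$-convergent subsequences. This was first achieved under restrictions on $A$, such as $A=0$ in \cite{W12} or compactness of the resolvent modulo the kernel; see \cite{BSW23} and its references. Burazin, Erceg and Waurick removed these restrictions.

\begin{thm}[{\cite[Theorems 1.2 and 3.3]{BEW23b}}]\label{thm:intro}
Let $\nu\in\R$, $\alpha>0$, and let $A$ be skew-selfadjoint. Each locally bounded sequence in $\Mg$ has a subsequence that $G$-converges to an element of $\Mg$.
\end{thm}

Their proof starts from a weak limit $N(z)$ of $(zM_n(z)+A)^{-1}$. The difficulty is to recover $zM(z)$ as $N(z)^{-1}-A$, which is in general a difference of two unbounded operators. For fixed $z$ this is done by a compactness theorem for Friedrichs systems, \cite[Theorem 3.8]{BEW23b}, which comes from \cite{BV14,BEW23a}. One improves the convergence to the graph space of $A$, passes to the limit in fluxes and energies, shows that $N(z)$ is injective with dense range, defines the coefficient on that range, estimates it and extends it to $H$. Holomorphy in $z$ then takes a second argument, by inversion in $L(\dom(A),H)$, a local bound for $M$ and a version of Dunford's theorem for dense subspaces. The recent lecture notes \cite{BW26} also build on this static theorem (see Section 3.7 there), and we know of no other proof of Theorem~\ref{thm:intro}.

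The purpose of this note is to avoid both the reconstruction and the second argument. Moving a bounded skew-selfadjoint operator $J$ from $zM_n(z)$ to $A$ changes neither the equation nor the real part of the coefficient. We choose $J$ so that $K\coloneqq(A+J)^{-1}$ is bounded. Then
\[
(zM_n(z)+A)^{-1}=K-KT_n(z)K,\qquad T_n(z)\coloneqq\bigl((zM_n(z)-J)^{-1}+K\bigr)^{-1}.
\]
As $K$ is skew-selfadjoint, the $T_n$ are bounded and coercive, locally uniformly in $z$. So is a weak limit $T$, and the limit law is
\[
zM(z)=J+\bigl(T(z)^{-1}-K\bigr)^{-1}.
\]

The ingredients are known. The resolvent formula is the Woodbury identity \cite{Woo50}, familiar in scattering theory as the formula for the $T$-operator. Changes of variables that turn homogenisation into weak convergence are classical for laminates \cite{Tar09}, and they underlie the Schur topology of \cite{W18,BSW23}. The use of Montel's theorem and of dominated convergence follows \cite{W12}. The constant $\alpha$ is recovered by the usual energy inequality, as in \cite{BV14,BEW23a,BEW23b}. What we add is the observation that, once $A$ has been made invertible, the Woodbury identity provides such a change of variables for every skew-selfadjoint $A$.

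Section~\ref{sec:prl} fixes the setting, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:app} treats an example that answers \cite[Problem 5.1(a)]{BEW23b}; it is not needed for the proof. Section~\ref{sec:concl} sums up.

\section{Preliminaries -- Evolutionary Equations}\label{sec:prl}

We fix $H\neq\{0\}$, $A$, $\nu$, $\alpha$ and $\Omega$ as above. If $\Mg$ is non-empty, then \eqref{eq:WP} forces $0\notin\Omega$. For $C\in L(H)$, we write $\Re C\geq a$ if $\Re\langle\phi,C\phi\rangle\geq a\|\phi\|^2$ for all $\phi\in H$. \emph{All limits of operators are taken in the weak operator topology.}

Let $L_{2,\rho}(\R;H)\coloneqq L_2(\R,\e^{-2\rho t}\dd t;H)$. The Fourier--Laplace transformation
\[
(\mathcal L_\rho f)(\xi)\coloneqq\frac1{\sqrt{2\pi}}\int_\R\e^{-(\ii\xi+\rho)t}f(t)\dd t
\]
extends to a unitary operator from $L_{2,\rho}(\R;H)$ onto $L_2(\R;H)$. For holomorphic $F\colon\Omega\to L(H)$ and $\rho>\nu$, the operator $F(\partial_t)$ is defined to correspond, under $\mathcal L_\rho$, to multiplication by $F(\ii\xi+\rho)$ on its maximal domain. The operator $A$ acts pointwise in time. The solution operators in the definition of $G$-convergence are provided by the following standard result.

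\begin{thm}[{Picard; \cite[Theorem 6.2.1 with its proof, and Remark 6.3.3]{STW22}}]\label{thm:picard}
Let $M\in\Mg$. Then $N(z)\coloneqq(zM(z)+A)^{-1}$ defines a holomorphic function $N\colon\Omega\to L(H)$ with $\|N(z)\|\leq1/\alpha$. For $\rho>\nu$, the operator $\partial_tM(\partial_t)+A$ is closable in $L_{2,\rho}(\R;H)$, and its closure has the inverse $N(\partial_t)$.
\end{thm}

Our only source of compactness is Montel's theorem. Its operator-valued form is in \cite[Theorem 3.4]{W12}; we include the proof.

\begin{thm}[Montel]\label{thm:montel}
A locally bounded sequence of holomorphic functions $T_n\colon\Omega\to L(H)$ has a subsequence that converges at every point to a holomorphic function $T\colon\Omega\to L(H)$.
\end{thm}
\begin{proof}
By the scalar Montel theorem and a diagonal argument, there is a subsequence along which $\langle\phi,T_n(\cdot)\psi\rangle$ converges locally uniformly for all $\phi,\psi$ in a countable dense subset of $H$. By local boundedness this extends to all $\phi,\psi\in H$, and the limit has the form $\langle\phi,T(\cdot)\psi\rangle$ with $T(z)\in L(H)$. Thus $T$ is weakly holomorphic, and hence holomorphic \cite[Theorem III.3.12]{Kat76}.
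\end{proof}

\section{A Proof of the $G$-compactness Theorem}\label{sec:proof}

We prove Theorem~\ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
Let $(M_n)_n$ be a locally bounded sequence in $\Mg$. Then there are $M\in\Mg$ and a subsequence along which
\begin{equation}\label{eq:static}
(zM_n(z)+A)^{-1}\to(zM(z)+A)^{-1}\qquad(z\in\Omega)
\end{equation}
and $(M_n)_n$ $G$-converges to $M$.
\end{thm}

Call a sequence of holomorphic functions $C_n\colon\Omega\to L(H)$ \textbf{admissible} if for every compact $\omega\subseteq\Omega$ there are $a,b>0$ such that
\begin{equation}\label{eq:adm}
\Re C_n(z)\geq a,\qquad\|C_n(z)\|\leq b\qquad(z\in\omega,\ n\in\N).
\end{equation}
A single function is admissible if the corresponding constant sequence is. Inverses of functions are taken pointwise. We need two elementary facts.

\begin{lem}\label{lem:adm}
Let $K\in L(H)$ be skew-selfadjoint. If $(C_n)_n$ is admissible, then $\bigl((C_n^{-1}+K)^{-1}\bigr)_n$ is well-defined and admissible.
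\end{lem}
\begin{proof}
Adding $K$ does not change real parts, so it suffices to show that inversion preserves admissibility. Let $\Re C\geq a$ and $\|C\|\leq b$. By the Lax--Milgram lemma, $C$ is invertible with $\|C^{-1}\|\leq1/a$. The inequality $\Re\langle C\phi,\phi\rangle\geq a\|\phi\|^2\geq ab^{-2}\|C\phi\|^2$ gives $\Re C^{-1}\geq ab^{-2}$. Finally, inversion in $L(H)$ preserves holomorphy.
\end{proof}

\begin{lem}[Woodbury identity]\label{lem:wood}
Let $B$ be skew-selfadjoint with inverse $K\in L(H)$. Let $C\in L(H)$ satisfy $\Re C\geq a>0$, and put $T\coloneqq(C^{-1}+K)^{-1}$. Then $C+B\colon\dom(B)\to H$ is bijective and
\[
(C+B)^{-1}=K-KTK.
\]
\end{lem}
\begin{proof}
Given $f\in H$, put $q\coloneqq TKf$ and $u\coloneqq K(f-q)\in\dom(B)$. The equation $(C^{-1}+K)q=Kf$ says that $C^{-1}q=u$. Hence $Cu+Bu=q+(f-q)=f$. Injectivity follows from $\Re\langle v,(C+B)v\rangle\geq a\|v\|^2$ for $v\in\dom(B)$.
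\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: making $A$ invertible.} By the spectral theorem we may assume that $A$ is multiplication by $\ii h$ on an $L_2$-space, with $h$ real and measurable. Let $J$ be multiplication by $\ii$ on $\{h\geq0\}$ and by $-\ii$ on $\{h<0\}$. Then $B\coloneqq A+J$ is multiplication by a purely imaginary function of modulus $1+|h|$. So $B$ is skew-selfadjoint and has a bounded skew-selfadjoint inverse $K$. As $J$ is bounded and skew-selfadjoint, the functions $C_n(z)\coloneqq zM_n(z)-J$ form an admissible sequence, and $zM_n(z)+A=C_n(z)+B$.

\emph{Step 2: the limit law.} By Lemma~\ref{lem:adm}, the sequence $T_n\coloneqq(C_n^{-1}+K)^{-1}$ is admissible. By Theorem~\ref{thm:montel}, we may pass to a subsequence that converges pointwise to a holomorphic $T$. Both inequalities in \eqref{eq:adm} persist under weak operator limits, so $T$ is admissible. By Lemma~\ref{lem:adm} with $-K$ in place of $K$, and since $0\notin\Omega$,
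\[
C\coloneqq(T^{-1}-K)^{-1}\qquad\text{and}\qquad M(z)\coloneqq z^{-1}(C(z)+J)
\]
are holomorphic functions $\Omega\to L(H)$, and $C$ is admissible. We have $(C^{-1}+K)^{-1}=T$. Applying Lemma~\ref{lem:wood} to $C_n(z)$ and to $C(z)$, we obtain \eqref{eq:static}:
\[
N_n(z)\coloneqq(zM_n(z)+A)^{-1}=K-KT_n(z)K\to K-KT(z)K=(zM(z)+A)^{-1}\eqqcolon N(z).
\]

\emph{Step 3: the constant $\alpha$.} Let $z\in\Omega$ and $u\in\dom(A)$. Put $f\coloneqq(zM(z)+A)u$ and $u_n\coloneqq N_n(z)f$, so that $u_n\to u$ weakly. Since $A$ is skew-selfadjoint, \eqref{eq:WP} for $M_n$ gives $\alpha\|u_n\|^2\leq\Re\langle u_n,f\rangle$. Hence
\begin{equation}\label{eq:energy}
\alpha\|u\|^2\leq\liminf_{n\to\infty}\alpha\|u_n\|^2\leq\Re\langle u,f\rangle=\Re\langle u,zM(z)u\rangle.
\end{equation}
As $\dom(A)$ is dense, $M\in\Mg$.

\emph{Step 4: $G$-convergence.} Let $\rho>\nu$ and $f,g\in L_{2,\rho}(\R;H)$. By dominated convergence, with majorant $\alpha^{-1}\|\mathcal L_\rho g(\xi)\|\,\|\mathcal L_\rho f(\xi)\|$,
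\[
\langle g,N_n(\partial_t)f\rangle=\int_\R\bigl\langle\mathcal L_\rho g(\xi),N_n(\ii\xi+\rho)\mathcal L_\rho f(\xi)\bigr\rangle\dd\xi\to\langle g,N(\partial_t)f\rangle.
\]
By Theorem~\ref{thm:picard}, this is $G$-convergence to $M$.
\end{proof}

Theorem~\ref{thm:intro} is now proved. The growth estimate and the static criterion that accompany it in \cite{BEW23b} follow quickly.

\begin{rem}\label{rem:growth}
In Step 3, let $q_n\coloneqq zM_n(z)u_n$, $q\coloneqq zM(z)u$ and $b\coloneqq|z|\sup_n\|M_n(z)\|$. The proof of Lemma~\ref{lem:wood} shows that $q_n=T_n(z)Kf+Ju_n$, which tends weakly to $T(z)Kf+Ju=q$. By \eqref{eq:energy},
\[
\|q\|^2\leq b^2\liminf_{n\to\infty}\|u_n\|^2\leq\alpha^{-1}b^2\|u\|\,\|q\|.
\]
Therefore $\|M(z)\|\leq\alpha^{-1}|z|\sup_n\|M_n(z)\|^2$, the estimate behind \cite[Corollary 3.5]{BEW23b}.
\end{rem}

\begin{cor}[{cp.~\cite[Theorem 1.3]{BEW23b}}]\label{cor:char}
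For a locally bounded sequence $(M_n)_n$ in $\Mg$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(M_n)_n$ $G$-converges to some $M\in\Mg$;
\item[(ii)] $\bigl((\mu M_n(\mu)+A)^{-1}\bigr)_n$ converges for all sufficiently large real $\mu$.
\end{enumerate}
In this case $M$ is unique, and \eqref{eq:static} holds for the whole sequence.
\end{cor}
\begin{proof}
Every subsequence has a further subsequence for which both conclusions of Theorem~\ref{thm:main} hold, with some limit $\widetilde M$. It suffices to show that either condition determines $\widetilde N(z)\coloneqq(z\widetilde M(z)+A)^{-1}$. Indeed, $\widetilde M(z)$ is then determined on the dense set $\dom(A)$, so both conclusions hold for the whole sequence. Under (i), the operators $\widetilde N(\partial_t)$ are prescribed for all $\rho>\nu$, and they determine their continuous multiplier $\widetilde N$. Under (ii), the holomorphic function $\widetilde N$ is prescribed on a half line, and the identity theorem applies.
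\end{proof}

\section{An Application}\label{sec:app}

Must the $G$-limit of a uniformly bounded sequence of material laws be bounded on some half plane? This is \cite[Problem 5.1(a)]{BEW23b}, and a negative answer is conjectured in Remark 3.6 of that paper. The answer can be read off from a transport equation whose homogenisation is classical; see Amirat, Hamdache and Ziani \cite{AHZ89} and Tartar \cite{Tar89}. We only add the computation of the norm of the limit law.

\subsection*{A transport equation with two alternating speeds}

Let $H=L_2(\R\times(0,1))$ with variables $(x,y)$, let $A=\partial_x$, and put $r_n(y)\coloneqq\operatorname{sgn}\sin(2\pi ny)$. The equation
\[
(2+r_n(y))\,\partial_tu+\partial_xu=f
\]
has the material law $M_n(z)=2+r_n$. It is independent of $z$ and satisfies $1\leq M_n\leq3$, so $M_n\in\mathcal M_g(H,1,1)$. The multiplication operators $r_n$ commute with $A$ and tend to $0$. Thus
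\begin{align*}
(zM_n(z)+A)^{-1}&=\tfrac{1+r_n}2(3z+\partial_x)^{-1}+\tfrac{1-r_n}2(z+\partial_x)^{-1}\\
&\to\tfrac12(3z+\partial_x)^{-1}+\tfrac12(z+\partial_x)^{-1}.
\end{align*}
By Corollary~\ref{cor:char}, $(M_n)_n$ $G$-converges to some $M$, and the last operator equals $(zM(z)+A)^{-1}$. Take the Fourier transform in $x$, with dual variable $k$, and write $d\coloneqq2z+\ii k$. The operator becomes multiplication by
\[
\frac12\Bigl(\frac1{d+z}+\frac1{d-z}\Bigr)=\Bigl(d-\frac{z^2}d\Bigr)^{-1}.
\]
Consequently,
\[
M(z)=2-z(2z+\partial_x)^{-1},\qquad\|M(z)-2\|=\sup_{k\in\R}\frac{|z|}{|2z+\ii k|}=\frac{|z|}{2\Re z}.
\]
So $M$ is unbounded on every vertical line in $\Omega$. The answer to the question is negative, and the linear growth in Remark~\ref{rem:growth} does occur.

\section{Conclusion}\label{sec:concl}

For every skew-selfadjoint $A$, the solution operator is affine in the variable $T=((zM(z)-J)^{-1}+K)^{-1}$. Passing from $M$ to $T$ and back requires only the inversion of bounded coercive operators. This reduces $G$-compactness to Montel's theorem. The example shows that unbounded laws must be admitted as limits, even when all $M_n$ are selfadjoint and independent of $z$. We have not addressed \cite[Problem 5.1(b)]{BEW23b}, which asks for a convenient condition ensuring a bounded limit.

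\end{document}
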